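\documentclass[pra,aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\renewcommand{\vec}{\mathbf}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\oa}{\omega_{\mathrm a}}
\newcommand{\ob}{\omega_{\mathrm b}}
\newcommand{\ga}{g_{\mathrm a}}
\newcommand{\gb}{g_{\mathrm b}}
\DeclareMathOperator{\real}{Re}

\begin{document}

\title{Exact adiabaticity of the high-momentum modes of a weakly
interacting Bose gas after an interaction ramp}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the quasiparticles created in a uniform Bose gas by a change of
the coupling constant, within Bogoliubov theory and with the full
dispersion relation. High-momentum modes are known to follow such a
change approximately. We prove that they can be made to follow it
exactly. Any sufficiently slow smooth protocol admits a small
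deformation after which the pair production vanishes identically for the
whole continuum of momenta above a given cutoff. In particular, any two
couplings, one of which may be zero, are joined by a monotone ramp with
this property. The cutoff can be arbitrarily low, and the duration of the
ramp is of the order of the oscillation period at the cutoff. We show
that this order is optimal for monotone ramps. The final coupling can be
approached as any prescribed inverse power of time, but not
exponentially. We discuss the consequences for the momentum distribution,
for phonon evaporation, and for the coherence of the gas.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Changing the interaction strength of an ultracold Bose gas creates pairs
of quasiparticles with opposite momenta. In some experiments these pairs
are the signal, as in the observation of Sakharov oscillations and in the
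simulation of expanding universes~\cite{Hun13,Vie22,Spa24}. In others
they are unwanted. This is the case when one prepares a ground state, or
when the interaction is switched off in order to convert phonons into
atoms that can be counted~\cite{Toz04}.

Martone, Larr\'e, Fabbri, and Pavloff analyzed this problem for a uniform
gas~\cite{Mar18}. They showed that at a fixed time the low-momentum modes
are frozen. For a change $\Delta g$ of the coupling over a time $\tau$,
they found that the modes with
$k\gg(4m^2\rho\Delta g/\hbar^3\tau)^{1/4}$ are approximately adiabatic.
They also solved two families of protocols. The Woods-Saxon ramp creates
pairs at every momentum, and the P\"oschl-Teller pulse creates none at a
discrete set of momenta. It is natural to ask whether the single function
$g(t)$ can suppress the pair production exactly for a continuum of modes.

Several lines of work bear on this question. (1) Shortcuts to
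adiabaticity give exact protocols for one oscillator~\cite{Che10,Gue19}.
They extend to the Luttinger liquid when auxiliary terms are added to the
Hamiltonian~\cite{Dup24,Dup25}. (2) If the time-dependent part of the
squared frequency does not depend on momentum, the reflectionless
potentials of Kay and Moses excite no mode~\cite{Kay56,Lom26}. (3) For a
linear dispersion relation, a change of the time variable yields a
Schr\"odinger problem with a momentum-independent
potential~\cite{Sch24}. Classical inverse scattering~\cite{War69} then
allows one to prescribe the reflection amplitude, and in particular to
choose it band limited. This correspondence is used in
cosmology~\cite{Sch26b,Age26} and in the design of temporal
metamaterials~\cite{Cas26}. (4) For a continuum of driven spins, ensemble
control provides approximate controllability~\cite{Li06,Rob20} and, with
two control fields, asymptotically exact results and obstructions in
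finite time~\cite{Bea10}.

These results do not cover the Bogoliubov dispersion, which is not linear
at high momentum (see Ref.~\cite{Sch26a} for its effect on pair
production). The mode equation is then a Schr\"odinger equation with an
energy-dependent potential~\cite{Jau72}. Inverse scattering for such
equations takes data at both signs of the spectral parameter and returns
two potentials. Here only one sign is physical, and only one potential is
available.

In this work we answer the question for the full dispersion, with no
control other than $g(t)$. We prove that the approximate adiabaticity of
Ref.~\cite{Mar18} becomes exact after a small deformation of the
protocol. This holds for all modes whose frequency exceeds a constant
times $1/\tau$. For slow ramps between nonzero couplings the cutoff
momentum therefore scales as $\tau^{-1}$. To our knowledge, no protocol
with this property was known beyond the acoustic approximation. The proof
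adapts standard techniques for Fourier integral
operators~\cite{Hor71,Asa78} and concludes with a fixed-point theorem.

The model is introduced in Sec.~\ref{sec:model}. The main result is
stated and proved in Sec.~\ref{sec:exact}. In Sec.~\ref{sec:limits} we
show that the cutoff and the infinite tails of the ramp cannot be
avoided. Section~\ref{sec:obs} deals with the observables, and
Sec.~\ref{sec:concl} contains our conclusions. The estimates used in the
proof are derived in Appendices~\ref{app:osc} and~\ref{app:est}.

\section{Time-dependent Bogoliubov theory}
\label{sec:model}
We first recall the equations that govern pair production
(Sec.~\ref{subsec:pairs}). We then rewrite them in variables that treat
phonons and particlelike modes in the same way (Sec.~\ref{subsec:red}).

\subsection{Pair production}
\label{subsec:pairs}
Consider a uniform gas of atoms of mass $m$ and density $\rho$, in any
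dimension. Each pair of modes $\pm\vec k$ behaves as an
oscillator~\cite{Mar18},
\begin{equation}
\ddot\gamma+\omega_k^2(t)\gamma=0\,,\quad
\omega_k^2=\Omega_k\left[\Omega_k+2g(t)\rho/\hbar\right],
\label{eq:tdho}
\end{equation}
where $\Omega_k=\hbar k^2/2m$. The atomic operators are
$a_{\vec k}=u_kb_{\vec k}+v_kb^\dagger_{-\vec k}$, with
$u_k\pm v_k=(\Omega_k/\omega_k)^{\pm1/2}$. The instantaneous
quasiparticle operators obey
$\dot b_{\vec k}=-i\omega_kb_{\vec k}+w\,b^\dagger_{-\vec k}$, with
$w=\dot\omega_k/2\omega_k$. Setting $\Phi=\int_0^t\omega_k\,dt'$, one has
\begin{equation}
b_{\vec k}(t)=e^{-i\Phi}\left(\alpha\,b^{\rm in}_{\vec k}
+\beta^*\,b^{{\rm in}\,\dagger}_{-\vec k}\right),
\label{eq:bt}
\end{equation}
where
\begin{equation}
\dot\alpha=w\,e^{2i\Phi}\beta\,,\qquad
\dot\beta=w\,e^{-2i\Phi}\alpha\,,
\label{eq:ab}
\end{equation}
and $(\alpha,\beta)\to(1,0)$ as $t\to-\infty$. These equations conserve
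$|\alpha|^2-|\beta|^2=1$. The corresponding solution of
Eq.~\eqref{eq:tdho} is
$\gamma=(\alpha e^{-i\Phi}+\beta e^{i\Phi})/\sqrt{\omega_k}$.

If the gas starts in its ground state, the number of quasiparticles in
mode $\vec k$ is $N_k(t)=|\beta|^2$. For all the protocols below $w$ is
integrable, so the limit $N_k=N_k(+\infty)$ exists. We call a mode
\emph{transparent} if $N_k=0$. This is the total transmission condition
of Ref.~\cite{Mar18}.

\subsection{Reduced variables}
\label{subsec:red}
Let $0\le\ga<\gb$, and write the coupling as
\begin{equation}
g(t)=\ga+(\gb-\ga)\,s(t/\tau)\,.
\label{eq:g}
\end{equation}
We denote by $\oa$ and $\ob$ the frequencies of mode $k$ at the couplings
$\ga$ and $\gb$. We label the modes by $x=\oa\tau$, which increases with
$k$ from $0$ to $\infty$, and we define
\begin{equation}
\theta=\frac{\ob^2}{\oa^2}-1
=\frac{2(\gb-\ga)\rho}{\hbar\Omega_k+2\ga\rho}\,,\quad
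\sigma=\frac{\hbar\Omega_k}{\hbar\Omega_k+\ga\rho}\,.
\end{equation}
Both are monotone functions of $x$, and $0<\sigma\le1$. From
$x\,\partial_x\Omega_k=(2-\sigma)\Omega_k$ one finds
\begin{equation}
x\,\partial_x\theta=-\sigma\theta\,,\quad
x\,\partial_x\sigma=\sigma(1-\sigma)(2-\sigma)\,.
\label{eq:flow}
\end{equation}

Until the end of Sec.~\ref{sec:exact}, and in the appendices, times are
in units of $\tau$. With $\nu=\dot s$ we then have
\begin{gather}
\omega(s,x)=x\sqrt{1+\theta s}\,,\quad
\partial_x\omega=\frac{1+\theta s(1-\sigma/2)}{\sqrt{1+\theta s}}\,,
\label{eq:omega}\\
w=\frac{\theta}{4}A\,\nu\,,\qquad A=\frac1{1+\theta s}\,.
\end{gather}
We use the notation $\jt=(1+t^2)^{1/2}$.

\section{Exact adiabaticity of the high-momentum modes}
\label{sec:exact}
After stating the result (Sec.~\ref{subsec:statement}), we express
transparency as an equation for $\nu$ (Sec.~\ref{subsec:match}). We
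invert its leading term (Sec.~\ref{subsec:invert}) and then solve it
exactly (Sec.~\ref{subsec:fixed}).

\subsection{Statement of the result}
\label{subsec:statement}
Fix an integer $p\ge2$ and a number $\Theta\ge1$. Let $s_0$ be a
reference profile of class $C^3$, with $0\le s_0\le1$, whose derivative
$\nu_0$ satisfies
\begin{equation}
|\partial_t^j\nu_0(t)|\le C_0\jt^{-p-j}\,,\quad j=0,1,2\,.
\label{eq:ref}
\end{equation}
It need not be monotone. The Woods-Saxon and P\"oschl-Teller profiles of
Ref.~\cite{Mar18} are admissible for every $p$. We prove the following.

\emph{There are constants $K$ and $C$, depending only on $p$, $C_0$, and
$\Theta$, with the following property. Let $\ga$, $\gb$, $\tau$, and the
cutoff $k_c>0$ be such that}
\begin{equation}
\theta|_{k=k_c}\le\Theta\,,\qquad X\equiv x|_{k=k_c}\ge K\,.
\label{eq:hyp}
\end{equation}
\emph{Then there is a real $C^1$ profile $s$, with the same limits as
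$s_0$ at $t\to\pm\infty$ and with}
\begin{equation}
|\dot s(t)-\dot s_0(t)|\le CX^{-1/2}\jt^{-p}\,,
\label{eq:close}
\end{equation}
\emph{such that the coupling~\eqref{eq:g} gives}
\begin{equation}
N_k=0\quad\text{\emph{for every}}\;\;k\ge k_c\,.
\label{eq:main}
\end{equation}
\emph{Moreover, these modes satisfy at all times}
\begin{equation}
N_k(t)\le C\,(\theta/x)^2\jt^{2-2p}\,.
\label{eq:transient}
\end{equation}

Three remarks are in order.

(i) If $\ga>0$, the first condition~\eqref{eq:hyp} holds for every cutoff
with $\Theta=\gb/\ga$. The constants are then independent of the density,
of $\tau$, and of $k_c$. The second condition holds as soon as
$k_c\ge K/(c_{\rm a}\tau)$, where $c_{\rm a}=\sqrt{\ga\rho/m}$ is the
sound velocity. The proof gives $s\ge-1/(8\Theta)$, so that $g(t)>0$.

(ii) Take $\nu_0\propto\pm\jt^{-p}$, with $s_0$ going from $0$ to $1$ or
from $1$ to $0$. After increasing $K$, Eq.~\eqref{eq:close} gives
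$|\nu-\nu_0|\le|\nu_0|/2$. The transparent ramp is then \emph{strictly
monotone}.

(iii) The value $\ga=0$ is allowed, with $\Theta$ fixed by $k_c$. A
monotone ramp can thus switch the interaction on or off completely.

\subsection{Matching condition}
\label{subsec:match}
We work on the half line $I=[X/2,\infty)$, with $X\ge2$. By
Eq.~\eqref{eq:flow}, $\theta$ decreases and $x\theta$ does not, so
$\theta\le2\Theta$ on $I$. We only use profiles with values in
$\mathcal J=[-1/(8\Theta),2]$. By Eq.~\eqref{eq:omega}, both $\omega/x$
and $\partial_x\omega$ then lie between two positive constants that
depend only on $\Theta$. From now on, $C$ denotes constants that depend
only on $p$, $C_0$, and $\Theta$.

The ratio $z=\beta/\alpha$ obeys
\begin{equation}
\dot z=w\left(e^{-2i\Phi}-e^{2i\Phi}z^2\right).
\label{eq:ric}
\end{equation}
Let $z_-$ and $z_+$ be the solutions that vanish at $t\to-\infty$ and
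$t\to+\infty$, respectively. Both satisfy $|z_\pm|<1$, because
$|\alpha|^2-|\beta|^2$ is conserved. By uniqueness, a mode is transparent
if and only if $z_-(0)=z_+(0)$.

Henceforth $z$ stands for $z_-$ at $t<0$ and for $z_+$ at $t>0$. We
integrate Eq.~\eqref{eq:ric} over the two half axes and divide by
$\theta/4$. The transparency condition becomes
\begin{equation}
\mathcal T\nu(x)+\mathcal Q(x)=0\,,
\label{eq:match}
\end{equation}
where
\begin{align}
\mathcal T\nu(x)&=\int dt\,\nu\,A\,e^{-2i\Phi}\,,\\
\mathcal Q(x)&=-\int dt\,\nu\,A\,e^{2i\Phi}z^2\,.
\label{eq:Q}
\end{align}
No approximation has been made. In particular, $A$ and $\Phi$ are
computed with the actual profile $s$. The advantage of matching at $t=0$
is that $z$ decays in both time directions.

\subsection{Inversion of the leading term}
\label{subsec:invert}
For a fixed $s$, the operator $\mathcal T$ is a Fourier transform with a
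curved phase. It is approximately inverted by
\begin{equation}
\mathcal Rf(t)=\frac2\pi\real\int_Idy\,B(s(t),y)\,
e^{2i\Phi(t,y)}f(y)\,,
\label{eq:R}
\end{equation}
with $B=\partial_x\omega/A$. To express the error, we define two kernels
$D_\pm(s;x,y)$ by
\begin{subequations}
\label{eq:D}
\begin{align}
\frac{A(s,x)B(s,y)}{\omega(s,y)-\omega(s,x)}&=\frac1{y-x}+D_+\,,
\label{eq:Dp}\\
-\frac{A(s,x)B(s,y)}{\omega(s,y)+\omega(s,x)}&=D_-\,.
\end{align}
\end{subequations}
Our choice of $B$ makes the residue at $y=x$ independent of $s$, and
$D_+$ is smooth. In Appendix~\ref{app:osc} we prove the identity
\begin{equation}
\mathcal T\mathcal Rf=f+\mathcal Ef\,,
\label{eq:TR}
\end{equation}
where
\begin{align}
\mathcal Ef(x)&=\frac{i}{2\pi}\int dt\,\nu(t)\,e^{-2i\Phi(t,x)}J(t,x)\,,
\label{eq:E}\\
J(t,x)&=\int_Idy\,\big[\partial_sD_+\,e^{2i\Phi(t,y)}f(y)\notag\\
&\hspace{15mm}+\partial_sD_-\,e^{-2i\Phi(t,y)}f^*(y)\big]\,.
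\end{align}

\subsection{Solution of the matching condition}
\label{subsec:fixed}
We introduce two real Hilbert spaces. The space $U$ consists of real
functions $h(t)$. The space $Y$ consists of complex functions $f(x)$ of
the Sobolev space $H^p(\mathbb R)$ that vanish outside $I$. Their norms
are
\begin{align}
\|h\|_U^2&=\int dt\,\jt^{2p}\,(h^2+\dot h^2)\,,\\
\|f\|_Y^2&=\sum_{j=0}^p\int_Idx\,x^2|\partial_x^jf|^2\,.
\end{align}
The Sobolev inequality gives $|h(t)|\le C\|h\|_U\jt^{-p}$.

Fix a smooth function $\varphi$ with compact support and unit integral.
To each $h\in U$ we associate the profile
$s=s_0(-\infty)+\int_{-\infty}^t\nu\,dt'$, where
\begin{equation}
\nu=\bar\nu+h\,,\qquad\bar\nu=\nu_0-\varphi\int dt\,h\,.
\label{eq:nu}
\end{equation}
This profile has the same limits as $s_0$. There is a $\delta\le1$,
depending only on $\Theta$ and $p$, such that $s$ takes values in
$\mathcal J$ whenever $\|h\|_U\le\delta$. For such $h$, the function
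$\bar\nu$ obeys Eq.~\eqref{eq:ref} with a larger constant, and
\begin{equation}
|\nu|\le C\jt^{-p}\,,\qquad\|\jt^p\dot\nu\|_{L^2}\le C\,.
\label{eq:nubound}
\end{equation}

Let $\chi(x)$ be a fixed smooth function of $x/X$, equal to $0$ for
$x\le X/2$ and to $1$ for $x\ge X$. Consider the map
\begin{equation}
(h,f)\mapsto\big(\mathcal Rf,\;
-\chi\,[\mathcal Ef+\mathcal T\bar\nu+\mathcal Q]\big)\,,
\label{eq:map}
\end{equation}
in which all the operators are built from the profile associated with
$h$. At a fixed point one has $h=\mathcal Rf$. Equation~\eqref{eq:TR}
then gives
\begin{equation}
\mathcal T\nu+\mathcal Q
=f+\mathcal Ef+\mathcal T\bar\nu+\mathcal Q=0
\quad\text{for}\;\;x\ge X\,.
\end{equation}
A fixed point therefore makes all the modes $k\ge k_c$ transparent.

In Appendix~\ref{app:est} we show that, for $\|h\|_U\le\delta$,
\begin{subequations}
\label{eq:key}
\begin{gather}
\|\mathcal Rf\|_U\le C_1\|f\|_Y\,,
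\label{eq:key1}\\
\|\chi[\mathcal Ef+\mathcal T\bar\nu+\mathcal Q]\|_Y
\le C_2X^{-1/2}(1+\|f\|_Y)\,.
\label{eq:key2}
\end{gather}
\end{subequations}
Here $C_1$ and $C_2$ depend only on $p$, $C_0$, and $\Theta$. Set
$\epsilon=2C_2X^{-1/2}$. Choose $K\ge2$ so large that $\epsilon\le1$ and
$C_1\epsilon\le\delta$ for $X\ge K$. The map~\eqref{eq:map} then sends
the set
\begin{equation}
\mathcal B=\{(h,f):\;\|h\|_U\le C_1\epsilon\,,\;\|f\|_Y\le\epsilon\}
\end{equation}
into itself. This set is convex, and in the weak topology it is compact
and metrizable.

It remains to check weak continuity. Let $(h_n,f_n)$ converge weakly in
$\mathcal B$. The Sobolev embedding is locally compact and the weights
control the tails, so $h_n$ and $f_n$ converge in $L^1$. Hence $\nu_n$
converges in $L^1$, $s_n$ converges uniformly, and $\Phi_n$ converges
pointwise. At fixed $x$ the coefficients of Eq.~\eqref{eq:ric} converge
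in $L^1$, so $z_n$ converges uniformly in $t$. By dominated convergence,
both components of the image converge pointwise to those of the limit.
Since they are bounded in $U$ and $Y$, they converge weakly.

The Schauder-Tychonoff theorem states that a continuous map of a nonempty
compact convex subset of a locally convex space into itself has a fixed
point~\cite{Tyc35}. This proves Eq.~\eqref{eq:main}. The bound
$\|h\|_U\le C_1\epsilon$ gives Eq.~\eqref{eq:close}. Finally, for
$x\ge X$ one has $z_-=z_+$, and thus $N_k(t)=|\alpha|^2|z|^2$ with
$|\alpha|\le\exp\int|w|\,dt\le C$. Equation~\eqref{eq:transient} then
follows from the bound~\eqref{eq:z0} on $z$.

\section{Limits to exact adiabaticity}
\label{sec:limits}
The ramps found above excite the modes below the cutoff and reach their
final value only asymptotically. We now show that both features are
necessary. In this section times are in physical units.

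\subsection{Low-momentum modes}
\label{subsec:low}
Consider a monotone ramp between $\ga$ and $\gb$. Time reversal does not
change $N_k$, so we may assume that it is increasing. Then
$S(t)=[g(t)-\ga]/(\gb-\ga)$ is a cumulative distribution. We take its
mean as the origin of time and denote its variance by $\Delta t^2$. A
sudden quench gives $N_k=\beta_{\rm s}^2$, where
\begin{equation}
\beta_{\rm s}=\frac{\ob-\oa}{2\sqrt{\oa\ob}}\,.
\end{equation}
We prove that, for all $k>0$,
\begin{equation}
1-\ob(\oa+\ob)\,\Delta t^2\le\frac{\sqrt{N_k}}{\beta_{\rm s}}\le1\,.
\label{eq:low}
\end{equation}
The upper bound is due to Visser~\cite{Vis99}. It follows from
Eq.~\eqref{eq:ab}, which implies $|\beta|\le\sinh\int|w|\,dt$.

For the lower bound, let $\gamma$ be the solution of Eq.~\eqref{eq:tdho}
that behaves as $e^{-i\oa t}/\sqrt{\oa}$ in the past. Let
$\tilde\beta/\sqrt{\ob}$ be its coefficient of $e^{i\ob t}$ in the
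future, so that $|\tilde\beta|^2=N_k$. For each real solution
$\eta=\real(e^{i\phi}\gamma)$, the quantity
$\eta^2+\dot\eta^2/\omega_k^2$ starts from $1/\oa$. Its derivative is
$-2\dot\omega_k\dot\eta^2/\omega_k^3\le0$ (this is Sonin's classical
argument). Since $\phi$ is arbitrary,
\begin{equation}
|\gamma|\le1/\sqrt{\oa}\,,\qquad|\dot\gamma|\le\ob/\sqrt{\oa}\,.
\end{equation}

Let $\zeta$ be the solution for a sudden quench at $t=0$ that equals
$e^{-i\ob t}/\sqrt{\ob}$ for $t\ge0$. It satisfies
$|\dot\zeta|\le\sqrt{\ob}$ at all times. The Wronskian
$\dot\gamma\zeta-\gamma\dot\zeta$ goes from $2i\beta_{\rm s}$ in the past
to $2i\tilde\beta$ in the future. Integrating its derivative gives
\begin{equation}
2i(\tilde\beta-\beta_{\rm s})=-(\ob^2-\oa^2)\int dt\,(S-H)\,\gamma\zeta\,,
\end{equation}
where $H$ is the unit step. Our choice of origin implies
$\int(S-H)\,dt=0$, so we may subtract $\gamma(0)\zeta(0)$ from
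$\gamma\zeta$. The above bounds yield
\begin{equation}
|\gamma\zeta-\gamma(0)\zeta(0)|\le2\sqrt{\ob/\oa}\,|t|\,.
\end{equation}
Since $\int|S-H||t|\,dt=\Delta t^2/2$, we obtain
$|\tilde\beta-\beta_{\rm s}|\le\beta_{\rm s}\,\ob(\oa+\ob)\Delta t^2$.
This proves Eq.~\eqref{eq:low}.

Equation~\eqref{eq:low} complements the fixed-time freezing of
Ref.~\cite{Mar18} with a bound on the final state. It shows that a
transparent mode must have $\ob\Delta t\ge1/\sqrt2$. Conversely, the
monotone ramp of Sec.~\ref{subsec:statement} with $p\ge4$ and $X=K$ has
$\Delta t\le C\tau$. Let $\Delta t_{\min}$ be the infimum of $\Delta t$
over the monotone ramps that are transparent for all $k\ge k_c$. We
conclude that
\begin{equation}
\frac1{\sqrt2}\le\ob|_{k=k_c}\,\Delta t_{\min}\le C\,,
\label{eq:opt}
\end{equation}
where $C$ depends only on the bound $\Theta$ of Eq.~\eqref{eq:hyp}.

\subsection{Tails of the ramp}
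\label{subsec:tails}
Suppose that $g\ge0$ and that
$\int e^{\varepsilon|t|}|\dot g|\,dt<\infty$ for some $\varepsilon>0$.
This includes all protocols of finite duration. Let $\Omega_k$ vary in a
small complex disk centered on the positive axis. There $\omega_k(t)$ is
analytic and $|w|$ is bounded by a constant times $|\dot g|$. If the disk
is small enough, $|e^{\pm2i\Phi}|\le e^{\varepsilon|t|}$. The iterative
solution of Eq.~\eqref{eq:ab} then converges uniformly, and
$\beta(+\infty)$ is analytic in $\Omega_k$. Hence either the transparent
momenta are isolated in $(0,\infty)$, or all momenta are transparent.

For a monotone ramp, Eq.~\eqref{eq:low} excludes the second possibility.
It is also excluded for any protocol bounded away from zero with
$g(+\infty)\ne g(-\infty)$. Indeed, for $k\to0$ one has $\Phi\to0$ and
$w\to\dot g/4g$, so that
\begin{equation}
\beta(+\infty)\to\sinh\left[\frac14\ln\frac{g(+\infty)}{g(-\infty)}\right]
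\ne0\,.
\end{equation}
Exact adiabaticity on an interval of momenta is therefore compatible with
power-law tails of any order, but not with exponential ones.

\section{Momentum distribution and coherence}
\label{sec:obs}
We now consider a monotone ramp that is transparent for $k\ge k_c$. By
Eq.~\eqref{eq:bt}, each of these modes ends with
$b_{\vec k}=b^{\rm in}_{\vec k}$ up to a phase. Its quasiparticle
occupation is thus conserved for any initial state, and in particular at
any temperature.

For a gas initially in its ground state, the momentum distribution is
\begin{equation}
\begin{split}
n_{\vec k}(t)={}&v_k^2+(u_k^2+v_k^2)N_k(t)\\
&+2u_kv_k\real\left(\alpha\beta^*e^{-2i\Phi}\right).
\end{split}
\label{eq:nk}
\end{equation}
Above the cutoff it tends exactly to the ground-state value $v_k^2$, with
no Sakharov oscillations. During the ramp, Eq.~\eqref{eq:transient} gives
$n_{\vec k}=v_k^2+O(k^{-6})$ uniformly in time. The coefficient of the
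$k^{-4}$ tail therefore keeps its instantaneous value.

If the final coupling is zero, then $a_{\vec k}=b_{\vec k}$ at the end of
the ramp. Each quasiparticle with $k\ge k_c$ becomes exactly one atom,
and the quantum depletion leaves no atom in these modes. This is an ideal
phonon evaporation. By comparison, the Woods-Saxon ramp leaves a nonzero
Gaussian tail~\cite{Mar18}.

Let us finally take $\ga>0$ and $k_c\xi\le1$. Here $\xi=\hbar/mc$ is the
final healing length and $c$ the final sound velocity. In dimension $d$
the one-body density matrix is given by~\cite{Mar18}
\begin{equation}
\ln\frac{\rho^{(1)}(\vec r,t)}{\rho}=-\frac1\rho\int\frac{d^dk}{(2\pi)^d}\,
n_{\vec k}(t)\,(1-\cos\vec k\cdot\vec r)\,.
\end{equation}
At fixed $\vec r$ and $t\to+\infty$, the last term of Eq.~\eqref{eq:nk}
drops out by the Riemann-Lebesgue lemma. The deviation from the final
ground state then comes only from $k<k_c$. In this range
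$u_k^2+v_k^2\le3/(2k\xi)$. Moreover, Eq.~\eqref{eq:low} gives
$N_k\le N_*$, where $N_*=(\sqrt{\gb}-\sqrt{\ga})^2/(4\sqrt{\ga\gb})$.

In three dimensions the excess density of depleted atoms is therefore at
most $3N_*k_c^2/(8\pi^2\xi)$. In one dimension we find
\begin{equation}
0\le\ln\frac{\rho^{(1)}_{\rm GS}(r)}{\rho^{(1)}(r,+\infty)}
\le\frac{3N_*}{8\pi\rho\xi}\,(k_cr)^2\,,
\end{equation}
where $\rho^{(1)}_{\rm GS}$ refers to the final ground state. Since
$N_k\to N_*$ for $k\to0$, the decay exponent at $r\gg1/k_c$ is that of a
sudden quench, as is known for Luttinger liquids~\cite{Dor11,Ber14}.

\section{Conclusion}
\label{sec:concl}
We have shown that the coupling constant alone can carry a continuum of
Bogoliubov modes from one interaction strength to another without
creating any pair. The ramp can be monotone, and it can start or end at
zero coupling. Its duration is of the order of the period of the lowest
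protected mode, which is optimal for monotone ramps up to a constant
factor. More generally, every slow protocol satisfying
Eq.~\eqref{eq:ref} lies close to an exactly adiabatic one.

These statements are exact within Bogoliubov theory, which neglects the
interactions between quasiparticles and the two-body physics at very
short scales. Our proof establishes the existence of the ramp but gives
no closed formula for it. The best constant in Eq.~\eqref{eq:opt} remains
to be determined.

\appendix
\section{Oscillatory integrals}
\label{app:osc}
In both appendices $x,y\in I$, the profile takes values in $\mathcal J$,
and Eq.~\eqref{eq:nubound} holds. Only finitely many derivatives are
needed, so we do not track the dependence of the constants on their
order.

\subsection{Symbols and amplitudes}
We call \emph{symbol} a smooth function of $(s,\theta,\sigma)$ on
$\mathcal J\times[0,2\Theta]\times[0,1]$, evaluated at $\theta(x)$ and
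$\sigma(x)$. Examples are $A$, $B$, $\omega/x$, $\partial_x\omega$, and
their inverses. By Eq.~\eqref{eq:flow}, a symbol obeys
\begin{equation}
|\partial_s^n\partial_x^j\sa|\le Cx^{-j}\,,\quad
|\partial_x\sa|\le C(|\partial_x\theta|+|\partial_x\sigma|)\,.
\label{eq:symb}
\end{equation}
The integral of the last bound over $I$ is at most $C$, because $\theta$
and $\sigma$ are monotone and bounded.

For a function $\sa(t,x)$ we define
\begin{equation}
|\sa|_j=\sum_{l=0}^j\Big[\sup_{t,x}|\partial_x^l\sa|
+\int_Idx\,\sup_t|\partial_x^{l+1}\sa|\Big]\,.
\end{equation}
We call $\sa$ an \emph{amplitude} if these norms are bounded by constants
$C$. Leibniz's rule gives $|\sa\sbb|_j\le C|\sa|_j|\sbb|_j$. Symbols
evaluated at $s(t)$, bounded functions of $t$, and $1/x$ are amplitudes.

The function $\psi=\partial_x\Phi/t$ is a time average of
$\partial_x\omega$. It is thus bounded below and obeys the bounds on the
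$x$ derivatives in Eq.~\eqref{eq:symb}. Hence $\psi$ and $1/\psi$ are
amplitudes. It follows that, for any amplitude $\sa$,
\begin{equation}
\partial_x^j(\sa\,e^{\pm2i\Phi})=\jt^j\,\sa_j\,e^{\pm2i\Phi}\,,
\label{eq:dphase}
\end{equation}
where $\sa_j$ is again an amplitude.

\subsection{Kernels}
Let $\sa$ and $\sbb$ be real symbols with $\sa\sbb=\partial_x\omega$.
Define $D$ as in Eq.~\eqref{eq:Dp}, with $\sa,\sbb$ in place of $A,B$. We
claim that
\begin{equation}
|\partial_s^n\partial_x^j\partial_y^lD|\le\frac{C}{x^jy^l(x+y)}\,.
\label{eq:Dbound}
\end{equation}
To see this, write $D=(F-1)/(y-x)$, where $F=\sa(s,x)\sbb(s,y)/q$ and
\begin{equation}
q=\int_0^1d\lambda\,(\partial_x\omega)(s,(1-\lambda)x+\lambda y)\,.
\end{equation}
The function $q$ is bounded below. Neither $(1-\lambda)x$ nor $\lambda y$
exceeds their sum, so Eq.~\eqref{eq:symb} yields
$|\partial_s^n\partial_x^j\partial_y^lF|\le Cx^{-j}y^{-l}$.

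If $y/x\notin[1/2,2]$, then $|y-x|\ge(x+y)/3$ and the claim follows by
Leibniz's rule. Otherwise we use $F=1$ on the diagonal to write
$D=\int_0^1d\lambda\,(\partial_yF)(s;x,x+\lambda(y-x))$. All arguments
are now comparable, and the claim follows again. The kernel $D_-$ has no
singular denominator and obeys Eq.~\eqref{eq:Dbound} directly.

With $\Psi=\Phi(t,y)-\Phi(t,x)$, an integration by parts in time gives,
for $y\ne x$,
\begin{equation}
\begin{split}
2i\int_{-L}^Ldt\,&\sa(s,x)\sbb(s,y)\,e^{2i\Psi}\\
={}&\left[\left(\frac1{y-x}+D\right)e^{2i\Psi}\right]_{t=-L}^{t=L}\\
&-\int_{-L}^Ldt\,\nu\,\partial_sD\,e^{2i\Psi}\,.
\end{split}
\label{eq:parts}
\end{equation}

\subsection{Mean-square bounds}
We now prove that, for $0\le j\le p$ and $f\in H^j(\mathbb R)$ vanishing
outside $I$,
\begin{equation}
\Big\|\jt^j\!\int_Idx\,\sa\,e^{\pm2i\Phi}f\Big\|_{L^2(dt)}
\le C|\sa|_j\|f\|_{H^j}\,.
\label{eq:L2}
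\end{equation}
It suffices to treat the upper sign and a smooth $f$ with compact support
inside $I$.

First take $j=0$ and $\sa=\sbb=\sqrt{\partial_x\omega}$. Multiply
Eq.~\eqref{eq:parts} by $f^*(x)f(y)$ and integrate over $x$ and $y$. The
left-hand side is $2i$ times the squared norm in Eq.~\eqref{eq:L2},
restricted to $|t|\le L$. Each term on the right is a quadratic form in
$e^{2i\Phi(t,\cdot)}f$, whose norm is that of $f$. The principal-value
kernel $1/(y-x)$ and the kernel $1/(x+y)$ both have norm at most $\pi$ on
$L^2(0,\infty)$. These are the classical bounds on the Hilbert transform
and Hilbert's inequality~\cite{Har52}. By Eq.~\eqref{eq:Dbound}, the
right-hand side is at most $C(1+\|\nu\|_{L^1})\|f\|_{L^2}^2$, uniformly
in $L$.

For a general $\sa$, set $\mathsf c=\sa/\sqrt{\partial_x\omega}$ and
write
\begin{equation}
\mathsf c(t,x)=\mathsf c(t,X/2)
+\int_Idy\,\partial_y\mathsf c(t,y)\,H(x-y)\,,
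\end{equation}
with $H$ the unit step. This is a superposition of products of a bounded
function of $t$ and a bounded function of $x$. Minkowski's inequality
then gives Eq.~\eqref{eq:L2} for $j=0$.

For $j\ge1$, the region $|t|\le1$ is covered by the case $j=0$. For
$|t|>1$ we integrate by parts $j$ times, using
$e^{2i\Phi}=\partial_xe^{2i\Phi}/(2it\psi)$. This produces $t^{-j}$ times
integrals of $\sa_le^{2i\Phi}\partial_x^lf$, with $l\le j$ and
$|\sa_l|_0\le C|\sa|_j$. The case $j=0$ applies to each of them.

By duality, the case $j=0$ also gives
\begin{equation}
\Big\|\int dt\,\sa\,e^{\pm2i\Phi}G(t)\Big\|_{L^2(I)}
\le C|\sa|_0\|G\|_{L^2}\,.
\label{eq:dual}
\end{equation}

\subsection{Proof of the inversion formula}
Let $f$ be smooth with compact support inside $I$, and fix $x$. We
restrict the time integral in $\mathcal T\mathcal Rf$ to $|t|\le L$. To
the term in $f$ we apply Eq.~\eqref{eq:parts} with $\sa=A$ and $\sbb=B$.
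To the term in $f^*$ we apply the same integration by parts, with the
phase $-\Phi(t,y)-\Phi(t,x)$ and the kernel $D_-$.

For $L\to\infty$ the time integrals give $\mathcal Ef$. The boundary
terms containing $D_\pm$ are $O(1/L)$, as one integration by parts in $y$
shows. What remains is
\begin{equation}
\frac1{2\pi i}\left[\,\mathrm{P}\!\!\int dy\,
\frac{e^{2i\Psi}f(y)}{y-x}\right]_{t=-L}^{t=L}\,,
\label{eq:pv}
\end{equation}
where $\mathrm P$ denotes the principal value. Change variable to
$\eta=\Psi/t$. Its $y$ derivative is $\psi$, which is bounded below and
has bounded derivatives, uniformly in $t$. The integral becomes
$\mathrm P\!\int d\eta\,e^{2it\eta}G_t(\eta)/\eta$, with $G_t(0)=f(x)$.
The functions $G_t$ are bounded in $C^2$ and supported in a fixed bounded
interval. This Dirichlet integral tends to $\pm i\pi f(x)$ for
$t\to\pm\infty$. Expression~\eqref{eq:pv} thus tends to $f(x)$, which
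proves Eq.~\eqref{eq:TR}.

The identity extends to all $f\in Y$ by density. Indeed, at fixed $x$
each of its terms is continuous on $Y$. For $\mathcal T\mathcal Rf$ this
follows from Eq.~\eqref{eq:L2} with $j=1$, which bounds $\mathcal Rf$ in
$L^1$.

\section{Proof of the estimates~(\ref{eq:key})}
\label{app:est}
Since $x\ge1$ on $I$, we have
$\|f\|_{H^p}+\|xf\|_{H^p}\le C\|f\|_Y$. The derivatives of $\chi$ are
bounded. Equation~\eqref{eq:key2} thus reduces to bounds in $L^2(I)$ on
$x\,\partial_x^j$ of each term, for $j\le p$.

\subsection{Linear terms}
The time derivative of $\mathcal Rf$ is obtained by replacing $B$ with
$\nu\,\partial_sB+2i\omega B$ in Eq.~\eqref{eq:R}. The first of these
terms is an amplitude, and the second is $y$ times an amplitude.
Equation~\eqref{eq:L2} with $j=p$, applied to $f$ and to $yf$, proves
Eq.~\eqref{eq:key1}.

In $\mathcal T\bar\nu$ we integrate by parts twice in time, using
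$e^{-2i\Phi}=-\partial_te^{-2i\Phi}/(2i\omega)$. The result is $x^{-2}$
times a sum of integrals of $\sa\,e^{-2i\Phi}G$. Here $\sa$ is a symbol,
and $G$ is one of $\partial_t^2\bar\nu$, $\nu\,\partial_t\bar\nu$,
$\bar\nu\dot\nu$, and $\bar\nu\nu^2$. In each case
$\int\jt^p|G|\,dt\le C$, by Eqs.~\eqref{eq:ref} and~\eqref{eq:nubound}.
Equation~\eqref{eq:dphase} gives
$|\partial_x^j\mathcal T\bar\nu|\le Cx^{-2}$ for $j\le p$. Therefore
\begin{equation}
\|\chi\mathcal T\bar\nu\|_Y\le CX^{-1/2}\,.
\label{eq:b1}
\end{equation}

We turn to $\mathcal Ef$. Fix $x$, and regard
$\partial_x^j\partial_s^nD_\pm$ as a function of $t$ and $y$. By
Eq.~\eqref{eq:Dbound}, its norm $|\cdot|_p$ is at most
\begin{equation}
\frac Cx+\int_I\frac{C\,dy}{y(x+y)}\le C\,\frac{\ell(x)}{x}\,,
\end{equation}
where $\ell(x)=\ln(1+2x/X)$. The time derivative of $J$ replaces
$\partial_sD_\pm$ with
$\nu\,\partial_s^2D_\pm\pm2i\omega(s,y)\,\partial_sD_\pm$.
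Equation~\eqref{eq:L2} thus yields, for $j\le p$ and $n=0,1$,
\begin{equation}
\|\jt^p\partial_x^j\partial_t^nJ\|_{L^2(dt)}
\le C\,\frac{\ell(x)}{x}\,\|f\|_Y\,.
\label{eq:J}
\end{equation}
One integration by parts in Eq.~\eqref{eq:E} gives
\begin{equation}
\mathcal Ef=\frac1x\int dt\,e^{-2i\Phi}
\big[(\sa_1\dot\nu+\sa_2\nu^2)J+\sa_1\nu\,\partial_tJ\big]\,,
\end{equation}
with symbols $\sa_1$ and $\sa_2$. The functions $\nu$, $\nu^2$, and
$\dot\nu$ are bounded in $L^2$. Equations~\eqref{eq:dphase}
and~\eqref{eq:J} and the Cauchy-Schwarz inequality then give
$|\partial_x^j\mathcal Ef|\le C\ell(x)x^{-2}\|f\|_Y$ for $j\le p$. Since
$\int_I\ell^2x^{-2}dx=C/X$, we obtain
\begin{equation}
\|\chi\mathcal Ef\|_Y\le CX^{-1/2}\|f\|_Y\,.
\label{eq:b2}
\end{equation}

\subsection{Nonlinear term}
We consider $t\le0$; the other half axis is treated in the same way.
Equation~\eqref{eq:ric} reads
\begin{equation}
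z=P-\int_{-\infty}^tdt'\,w\,e^{2i\Phi}z^2\,,
\label{eq:volt}
\end{equation}
with $P=\int_{-\infty}^tdt'\,w\,e^{-2i\Phi}$. To justify differentiation
in $x$, we first start the solution from zero at a finite time $-L$. The
bounds below do not depend on $L$. They carry over to the limit
$L\to\infty$, in which $z$ converges pointwise.

An integration by parts gives
\begin{equation}
P=\frac\theta x\Big[\sa_1\nu\,e^{-2i\Phi}
+\int^tdt'\,(\sa_2\dot\nu+\sa_3\nu^2)\,e^{-2i\Phi}\Big]\,,
\end{equation}
with symbols $\sa_n$. At finite $L$ there is also a boundary term at
$-L$, which obeys the same bounds as the one at $t$. By
Eq.~\eqref{eq:nubound} and the Cauchy-Schwarz inequality,
\begin{equation}
\int_{-\infty}^tdt'\,\langle t'\rangle^j(|\dot\nu|+\nu^2)
\le C\jt^{j+1-p}
\end{equation}
for $j\le p-1$. For $j=p$ we use Eq.~\eqref{eq:dual} instead, since
$\jt^p\dot\nu$ and $\jt^p\nu^2$ are bounded in $L^2$. Together with
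Eq.~\eqref{eq:dphase}, this gives
\begin{subequations}
\label{eq:Pb}
\begin{align}
|\partial_x^jP|&\le Cx^{-1}\jt^{j+1-p}\,,\quad j\le p-1\,,\\
\|\partial_x^pP\|_{L^2(I)}&\le CX^{-1/2}\,.
\end{align}
\end{subequations}
For $j=0$ the bound holds with an extra factor $\theta$. All the
right-hand sides are nondecreasing in $t$ for $t\le0$.

Since $|z|<1$ and $\int|w|\,dt\le C$, Gronwall's inequality applied to
Eq.~\eqref{eq:volt} yields
\begin{equation}
|z|\le C\,(\theta/x)\,\jt^{1-p}\,.
\label{eq:z0}
\end{equation}
We now show by induction on $j$ that $z$ obeys the
bounds~\eqref{eq:Pb}. Apply $\partial_x^j$ to Eq.~\eqref{eq:volt}, with
$1\le j\le p$. One term of the integrand is
$2we^{2i\Phi}z\,\partial_x^jz$, and its coefficient is at most
$C\langle t'\rangle^{-p}$. All the other terms contain at most $j-1$
derivatives of each factor $z$. By the induction hypothesis they are
bounded by $Cx^{-2}\langle t'\rangle^{j+2-3p}$. As $p\ge2$, their
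integral is at most $Cx^{-2}\jt^{j+3-3p}$, which is within the
bounds~\eqref{eq:Pb}. Gronwall's inequality completes the step. It is
used pointwise in $x$ for $j<p$, and in $L^2(I)$ for $j=p$.

Finally, apply $\partial_x^j$ with $j\le p$ to the integrand of
Eq.~\eqref{eq:Q}. The terms without $\partial_x^pz$ are bounded by
$Cx^{-2}\jt^{2-2p}$. The only other term is bounded by
$Cx^{-1}\jt^{1-2p}|\partial_x^pz|$. We multiply by $x$, take the norm in
$L^2(I)$, and integrate over time. This gives
\begin{equation}
\|\chi\mathcal Q\|_Y\le CX^{-1/2}\,.
\label{eq:b3}
\end{equation}
Equations~\eqref{eq:b1}, \eqref{eq:b2}, and~\eqref{eq:b3} prove
Eq.~\eqref{eq:key2}.

\begin{thebibliography}{99}
\bibitem{Hun13} C.-L. Hung, V. Gurarie, and C. Chin, Science
\textbf{341}, 1213 (2013).
\bibitem{Vie22} C. Viermann \textit{et al.}, Nature \textbf{611}, 260
(2022).
\bibitem{Spa24} M. Sparn \textit{et al.}, arXiv:2412.18889.
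\bibitem{Toz04} C. Tozzo and F. Dalfovo, Phys. Rev. A \textbf{69}, 053606
(2004).
\bibitem{Mar18} G. I. Martone, P.-\'E. Larr\'e, A. Fabbri, and
N. Pavloff, Phys. Rev. A \textbf{98}, 063617 (2018), arXiv:1810.01362.
\bibitem{Che10} X. Chen \textit{et al.}, Phys. Rev. Lett. \textbf{104},
063002 (2010).
\bibitem{Gue19} D. Gu\'ery-Odelin \textit{et al.}, Rev. Mod. Phys.
\textbf{91}, 045001 (2019).
\bibitem{Dup24} L. Dupays, B. D\'ora, and A. del Campo, arXiv:2401.17884.
\bibitem{Dup25} L. Dupays and A. del Campo, Phys. Rev. B \textbf{111},
L100303 (2025).
\bibitem{Kay56} I. Kay and H. E. Moses, J. Appl. Phys. \textbf{27}, 1503
(1956).
\bibitem{Lom26} F. C. Lombardo and F. D. Mazzitelli, arXiv:2601.11256.
\bibitem{Sch24} C. F. Schmidt \textit{et al.}, arXiv:2406.08094.
\bibitem{War69} J. A. Ware and K. Aki, J. Acoust. Soc. Am. \textbf{45},
911 (1969).
\bibitem{Sch26b} C. F. Schmidt and S. Floerchinger, arXiv:2611.13871.
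\bibitem{Age26} Y. A. Ageeva and M. A. Stepanov, arXiv:2612.00124.
\bibitem{Cas26} G. Castaldi, M. Coppolaro, M. Moccia, C. Rizza,
N. Engheta, and V. Galdi, arXiv:2604.21383.
\bibitem{Li06} J.-S. Li and N. Khaneja, Phys. Rev. A \textbf{73}, 030302
(2006).
\bibitem{Rob20} R. Robin, N. Augier, U. Boscain, and M. Sigalotti,
arXiv:2003.05831.
\bibitem{Bea10} K. Beauchard, J.-M. Coron, and P. Rouchon, Commun. Math.
Phys. \textbf{296}, 525 (2010).
\bibitem{Sch26a} C. F. Schmidt and S. Floerchinger, arXiv:2601.05141.
\bibitem{Jau72} M. Jaulent and C. Jean, Commun. Math. Phys. \textbf{28},
177 (1972).
\bibitem{Hor71} L. H\"ormander, Acta Math. \textbf{127}, 79 (1971).
\bibitem{Asa78} K. Asada and D. Fujiwara, Japan. J. Math. \textbf{4}, 299
(1978).
\bibitem{Tyc35} A. Tychonoff, Math. Ann. \textbf{111}, 767 (1935).
\bibitem{Vis99} M. Visser, Phys. Rev. A \textbf{59}, 427 (1999).
\bibitem{Dor11} B. D\'ora, M. Haque, and G. Zar\'and, Phys. Rev. Lett.
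\textbf{106}, 156406 (2011).
\bibitem{Ber14} J.-S. Bernier, R. Citro, C. Kollath, and E. Orignac,
Phys. Rev. Lett. \textbf{112}, 065301 (2014).
\bibitem{Har52} G. H. Hardy, J. E. Littlewood, and G. P\'olya,
\textit{Inequalities}, 2nd ed. (Cambridge University Press, Cambridge,
1952).
\end{thebibliography}

\end{document}
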